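\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\HHH}{HH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
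\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}

\title[On the solvable part of the first Hochschild cohomology]{On the solvable part of the first Hochschild cohomology of a non-wild algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisele and Raedschelders showed that the radical preserving part of the first Hochschild cohomology of an algebra $A$ of finite or tame representation type is a sum of copies of $\mathfrak{sl}_2$ and a solvable Lie algebra. We describe the solvable part. In characteristic different from two, we prove that the quotient of $\HHH^1(A)$ by an abelian ideal embeds in a direct sum of copies of $\mathfrak{sl}_2$ and of truncated Witt algebras $\Der(k[t]/(t^n))$. The abelian ideal cannot be omitted, and there is a version in characteristic two. In particular, all these Lie algebras satisfy one polynomial identity of degree ten. We also prove, in every characteristic, that $\HHH^1(A)$ is free of rank one over the centre of $A$, up to an error which is linear in the number of simple modules.
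\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The derivations of a finite-dimensional algebra $A$, taken modulo the inner ones, form a Lie algebra $\HHH^1(A)$. It is the degree one part of the Hochschild cohomology of $A$, and it has been computed for many families of algebras. Little in its definition suggests that it should know whether the $A$-modules can be classified. Nevertheless, their work on gentle algebras and Brauer graph algebras led Chaparro, Schroll and Solotar \cite{CSS} to ask whether $\HHH^1(A)$ is solvable for all tame algebras apart from a few small ones.

Eisele and Raedschelders answered this question. Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and write $\HHH^1_{\rad}(A)$ for the classes of derivations which preserve the radical. This is all of $\HHH^1(A)$ when $p=0$.

\begin{thm}[{\cite[Theorem 1.2]{ER}}]\label{thm:ER}
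If $p\neq 2$ and $A$ is of non-wild representation type, then
\[
\HHH^1_{\rad}(A)\cong \mathfrak{sl}_2^{\oplus m}\oplus \fr
\]
with $\fr$ solvable. Here $m$ counts certain chains of Kronecker subquivers of the quiver of $A$.
\end{thm}

The theorem says nothing about $\fr$ beyond solvability. Yet $m$ is often zero, for instance when $A$ is of finite representation type, and then $\fr$ is the whole Lie algebra.

\begin{ques}\label{ques}
What does the solvable Lie algebra $\fr$ look like, and how large is it?
\end{ques}

\subsection{The solvable part}
Neither the dimension nor the derived length of $\fr$ is bounded, as one sees from the truncated Witt algebras
\[
\fw_n=\Der\bigl(k[t]/(t^n)\bigr)=\HHH^1\bigl(k[t]/(t^n)\bigr).
\]
Our main result says that, up to an abelian ideal, these and $\mathfrak{sl}_2$ are the only building blocks. For $p\neq 2$ it applies to all derivations, whether or not they preserve the radical.

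\begin{thm}[see Theorem \ref{thm:main}]\label{thm:intro-main}
Let $A$ be of non-wild representation type, and assume $p\neq 2$. Then there is an exact sequence of Lie algebras
\[
0\longrightarrow \fa\longrightarrow \HHH^1(A)\longrightarrow \mathfrak{sl}_2^{\oplus s}\oplus\fw_{n_1}\oplus\dots\oplus\fw_{n_r}
\]
in which $\fa$ is abelian. In particular, for $\fr$ as in Theorem \ref{thm:ER}, the quotient $\fr/(\fr\cap\fa)$ embeds in a direct sum of truncated Witt algebras.

If $p=2$, there is such a sequence for $\HHH^1_{\rad}(A)$, with copies of $\mathfrak{gl}_2$ and $\mathfrak{pgl}_2$ in place of $\mathfrak{sl}_2$.
\end{thm}

One cannot take $\fa=0$, in any characteristic (Example \ref{ex:borel}), and for $p=2$ the subscript ``$\rad$'' cannot be dropped (Example \ref{ex:klein}).

The theorem puts uniform constraints on the first Hochschild cohomology of non-wild algebras. Consider the standard Lie polynomial
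\[
s_5(x_0;x_1,\dots,x_4)=\sum_{\sigma\in S_4}\sgn(\sigma)\,[x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},[x_{\sigma(4)},x_0]]]].
\]

\begin{cor}[see Corollaries \ref{cor:PI} and \ref{cor:char2}]
Let $A$ be of non-wild representation type.
\begin{enumerate}
\item If $p\neq 2$, then any two values of $s_5$ on $\HHH^1(A)$ commute. In particular, the solvable Lie algebra of upper triangular $5\times 5$ matrices is not a subquotient of $\HHH^1(A)$.
\item If $p=2$, then $\HHH^1_{\rad}(A)$ has derived length at most four, and this bound is attained.
\end{enumerate}
\end{cor}

\subsection{The role of the centre}
Theorem \ref{thm:intro-main} bounds $\HHH^1(A)$ from above. Our second result determines its size. Recall that $\HHH^1(A)$ is a module over the centre $Z(A)$. For any class $\theta$, the submodule $Z(A)\theta$ is a Lie subalgebra with the bracket of a Witt algebra,
\[
[\sigma\theta,\sigma'\theta]=\bigl(\sigma\theta(\sigma')-\sigma'\theta(\sigma)\bigr)\theta .
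\]

\begin{thm}[see Theorem \ref{thm:centre}]\label{thm:intro-centre}
There is an absolute constant $c$ with the following property. For every non-wild algebra $A=kQ/I$, in any characteristic, there is a class $\theta\in\HHH^1(A)$ such that the kernel and the cokernel of
\[
Z(A)\longrightarrow \HHH^1(A):\ \sigma\mapsto \sigma\theta
\]
have dimension at most $c\,|Q_0|$. Moreover, one may take $\dim\fa\leq c\,|Q_0|$ in Theorem \ref{thm:intro-main}.
\end{thm}

In particular $\dim\HHH^1(A)$ and $\dim Z(A)$ differ by at most $c\,|Q_0|$, however large $A$ is. The linear order of the error is optimal (Example \ref{ex:cycle}). For $p=0$ we also find the derived length of $\fr$ up to a bounded error (Corollary \ref{cor:length}).

We do not claim a list of all Lie algebras which occur, and the constant $c$ that comes out of our proof is very large.

\subsection{Proof of Theorem \ref{thm:intro-main}}
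As in \cite{ER}, we use that the algebras $eAe$ are again non-wild. A derivation which kills a complete set of primitive idempotents $e_i$ acts on each $e_iAe_j$ separately, so at most two vertices need to be considered at a time.

The Witt algebras come from the local algebras $e_iAe_i$. In \S\ref{sec:local} we attach at most two of them to each non-wild local algebra. We show that a sum of commutators of nilpotent derivations which they do not detect takes values in the socle, up to an inner derivation.

It remains to prove that such derivations commute on the bimodules $e_iAe_j$, and this is done in \S\ref{sec:main}. The guiding observation is that the endomorphisms of a cyclic module over a commutative ring commute. The bimodule $e_iAe_j$ need not be cyclic, nor the rings commutative. However, the part of $e_iAe_j$ in which our derivations take their values is generated, in nearly all cases, by one element under a commuting family of left and right multiplications. No classification of tame algebras is used.

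\subsection{Relation to other work}
Apart from \cite{ER}, the closest earlier result is due to Meinel, Nguyen, Pauwels, Redondo and Solotar \cite{MNPRS}. For one family of self-injective special biserial algebras, they embed $\HHH^1$ in a direct sum of subquotients of the Virasoro algebra. Theorem \ref{thm:intro-main} shows that this pattern persists for all non-wild algebras once an abelian ideal is factored out.

Linckelmann and Rubio y Degrassi \cite{LR} describe the semisimple quotient of $\HHH^1(A)$ for quivers with no loops and at most two parallel arrows. Rubio y Degrassi, Schroll and Solotar \cite{RSS} prove solvability for many tame symmetric algebras. Both papers show that $\HHH^1(A)$ has nilpotent derived subalgebra if there are neither loops nor parallel arrows.

Some of our preparations are not new. Lemma \ref{lem:pairing} and the normal forms for local algebras in \S\ref{sec:local} go back to Ringel \cite{Rin} (see also \cite[III.1]{Erd}). The wildness statements for two vertices belong to the classification of Br\"ustle and Han \cite{BH,Han}. We need only a small part of this, and include direct proofs.

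\subsection{Conventions}
The field $k$ is algebraically closed of characteristic $p\geq0$. Algebras are finite-dimensional and basic, which is no restriction by Morita invariance (see \cite[Proposition 2.1]{ER} for $\HHH^1_{\rad}$). In a presentation $kQ/I$ the ideal is admissible, and paths are read from left to right. ``Non-wild'' means of finite or tame representation type.

Every derivation is the sum of an inner one and one which kills all standard idempotents $e_i$. This gives restriction maps $\HHH^1(A)\to\HHH^1(eAe)$, see \cite[Lemmas 2.2 and 2.3]{ER}. In \S\S\ref{sec:prelim}--\ref{sec:main} all derivations are assumed to kill the $e_i$.

A local algebra $R$ with radical $J$ is \emph{uniserial} if $R\cong k[t]/(t^n)$ for some $n\geq 1$. We put $\soc(R)=\{r\mid Jr=rJ=0\}$, and $\gr$ refers to the radical filtration. A quantity is \emph{bounded} if it is bounded by a constant which depends neither on the algebra nor on $k$.

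\section{Non-wild algebras with at most two vertices}\label{sec:prelim}

We use the following known facts on representation type.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If $A$ is non-wild, so are its opposite, its quotients and the algebras $eAe$ \cite[I.4.7]{Erd}. The path algebra of an acyclic quiver is non-wild if and only if the underlying graph is a disjoint union of Dynkin and Euclidean graphs. The separated quiver of a non-wild algebra is such a union (see \cite[Proposition 4.1]{ER}).
\item\label{W2} Let $A=\bigoplus_d A_d$ be non-wild and $\mathbb Z$-graded, with the $e_i$ in degree zero. Let $X$ be a finite set of symbols $i_d$, where $i$ is a vertex and $d\in\mathbb Z$. Then the algebra $\bigoplus_{i_d,\,j_{d'}\in X}e_iA_{d'-d}e_j$ is non-wild. This is the fact that tameness passes to Galois coverings, here with group $\mathbb Z$ \cite{DS}. We call this algebra the \emph{truncation at $X$}.
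\item\label{W3} If $kQ/I$ is non-wild and $Q$ is acyclic, then the Tits form
\[
\sum_i v_i^2-\sum_{i\to j}v_iv_j+\sum_{i,j}\rho_{ij}v_iv_j
\]
is non-negative on vectors with non-negative integer entries \cite{dlP}. Here $\rho_{ij}$ is the number of relations from $i$ to $j$ in a minimal generating set of $I$.
\item\label{W4} For $n\geq 7$, the category of pairs consisting of a $k[t]/(t^n)$-module and a submodule is wild \cite{Sim}, \cite[\S7]{RS}.
\end{enumerate}

By a \emph{two-point algebra} we mean a non-wild algebra with two vertices,
\[
B=\begin{pmatrix}R&M\\ N&S\end{pmatrix},\qquad M=e_1Be_2\neq 0 .
\]
We always write $\fm$, $J$ and $K$ for the radicals of $B$, $R$ and $S$. By \ref{W1}, either the quiver of $B$ is a subquiver of
\begin{equation}\label{eq:four}
\begin{tikzcd}
1 \arrow[loop left, "x"] \arrow[r, shift left, "a"] & 2 \arrow[l, shift left, "b"] \arrow[loop right, "y"]
\end{tikzcd}
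\end{equation}
or it has no loops and at most two arrows in each direction. In particular $M$ is generated by at most two elements as a bimodule. A missing loop is read as zero. A non-wild local algebra has at most two loops.

\subsection{Double arrows}

\begin{lem}\label{lem:pairing}
Let $B$ be a non-wild local algebra and $i=j$ its vertex, or a two-point algebra without loops and $\{i,j\}=\{1,2\}$. Put $\fm=\rad(B)$, $U=e_i(\fm/\fm^2)e_j$ and $U'=e_j(\fm/\fm^2)e_i$. Then $UU'\subseteq\fm^2/\fm^3$ has dimension at most two.

If the dimension is two, there are bases $u_1,u_2$ of $U$ and $v_1,v_2$ of $U'$ such that the kernel of $U\otimes U'\to UU'$ is spanned by $u_1\otimes v_2$ and $u_2\otimes v_1$. Every derivation preserving $\fm$ then stabilises each of the lines $ku_1$, $ku_2$, $kv_1$, $kv_2$.
\end{lem}
\begin{proof}
Let $\mathcal R$ be the kernel. Grade $B/\fm^3$ by path length and truncate at $i_0,j_1,i_2$. We obtain a non-wild algebra with three vertices, which we rename $1,2,3$, with arrow spaces $U$ and $U'$ and with relations $\mathcal R$. Assume $\dim UU'\geq 2$. If $U$ or $U'$ were one-dimensional, this algebra would be wild hereditary. So both are two-dimensional, and $\dim\mathcal R\leq 2$.

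Every plane in $U\otimes U'$ contains a non-zero pure tensor. For suitable bases $a,b$ of $U$ and $c,d$ of $U'$ it is therefore spanned by
\[
a\otimes c\quad\text{and}\quad \alpha\, a\otimes d+\beta\, b\otimes c+\gamma\, b\otimes d .
\]
If $\gamma\neq 0$, adding a multiple of the first tensor makes the second one pure, and the plane has the asserted form. The planes with $\gamma=0$ are, after rescaling,
\[
a\otimes U',\qquad U\otimes c,\qquad \langle a\otimes c,\ a\otimes d+b\otimes c\rangle ,
\]
and every line lies in a plane of one of these three kinds. It suffices to show that these three sets of relations give wild algebras.

In the first two cases we factor out $a$ or $c$ and get a wild hereditary algebra. In the third case put $a,c$ in degree $0$ and $b,d$ in degree $1$. The truncation at the nine symbols below is the path algebra of
\[
\begin{tikzcd}[column sep=small,row sep=small]
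&&&1_{-1}\ar{d}\\
3_{-1}&1_{-2}\ar{l}\ar{r}&3_0&2_0\ar{l}\ar{r}&3_1&2_1\ar{l}\ar{r}&3_2&2_2\ar{l}
\end{tikzcd}
\]
This tree properly contains $\widetilde E_7$, so it is wild.

Finally, a derivation $\delta$ preserving $\fm$ stabilises $\mathcal R$. So the coefficients of $u_2\otimes v_2$ and $u_1\otimes v_1$ in $\delta(u_1)\otimes v_2+u_1\otimes\delta(v_2)$ vanish. This gives $\delta(u_1)\in ku_1$ and $\delta(v_2)\in kv_2$. The other two lines are treated alike.
\end{proof}

\begin{lem}\label{lem:flag}
Let $B$ be a non-wild local algebra or a two-point algebra, and let $\fg$ be a Lie algebra of derivations preserving its radical $\fm$. If $\fg$ stabilises no complete flag of subspaces of $B$, then $\fm^3=0$, and $B$ is either local with two loops or has no loops.
\end{lem}
\begin{proof}
Since $\gr B$ is generated by the arrows, $\fg$ must act irreducibly on some two-dimensional arrow space $U$. Hence the quiver is as stated. Let $U'$ be the arrow space in the opposite direction. By Lemma \ref{lem:pairing}, $UU'$ and $U'U$ have dimension at most one, so the two multiplications are given by bilinear forms $\beta$ and $\beta'$. Neither has rank one, as its kernel in $U$ would be a stable line.

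A non-zero linear form on $UU'U\subseteq\fm^3/\fm^4$ would give a non-zero trilinear form $\beta\otimes\lambda=\lambda'\otimes\beta'$ with $\lambda,\lambda'\in U^*$. This forces $\beta$ to have rank one. So $UU'U=0$, and likewise $U'UU'=0$.
\end{proof}

\subsection{Single arrows}

\begin{lem}\label{lem:shape}
Let $B$ be a two-point algebra with exactly one arrow $a$ from $1$ to $2$. If $ay\in k\,xa+\fm^3$, then $M=Ra$. In general, one of the following holds:
\begin{enumerate}
\item\label{sh1} $R$ and $S$ are uniserial;
\item\label{sh2} $M=Ra$ or $M=aS$;
\item\label{sh3} the quiver of $B$ is \eqref{eq:four}, and $x^2,ab,ba,y^2\in\fm^3$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $M/JM$ is spanned by the $ay^j$, and the image of $e_1\fm^3e_2$ in it is spanned by those with $j\geq2$. So $ay\in k\,xa+\fm^3$ implies $ay\in ay^2k[y]+JM$. Then $ay\in JM$, and $M=Ra$ by Nakayama's lemma.

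Suppose that \eqref{sh1} and \eqref{sh2} fail. By the first assertion and its dual, both loops exist and $xa,ay$ are linearly independent modulo $\fm^3$. As \eqref{sh1} fails, the arrow $b$ exists as well. The truncation of $B/\fm^3$ at $1_0,1_1,2_1,1_2,2_2$ has six arrows and $\rho=4-\dim e_1(\fm^2/\fm^3)$ relations, all starting at $1_0$. Its Tits form takes the value $2\rho-3$ at $(1,2,2,2,2)$. By \ref{W3} we get $\dim e_1(\fm^2/\fm^3)\leq2$, so $x^2,ab\in\fm^3$. Dually $ba,y^2\in\fm^3$.
\end{proof}

\begin{lem}\label{lem:cyclic}
If $B$ is a two-point algebra with $M=Ra$, then $\dim JM/J^2M\leq1$.
\end{lem}
\begin{proof}
Otherwise $V=J/J^2$ has dimension two, and $M/J^2M$ is free of rank one over $\bar R=R/J^2=k\oplus V$. The right action of $B$ on the free left $\bar R$-module $e_1B/J^2e_1B=\bar Re_1\oplus\bar Ra$ gives a homomorphism from $B$ onto an algebra
\[
\begin{pmatrix}\bar R&\bar R\\ X&k\oplus Y\end{pmatrix}\subseteq M_2(\bar R),
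\]
where $X$ and $Y$ are subspaces of $V$. This algebra is graded with $V$ in degree one. Its truncation at $1_0,1_1,2_1$ is the path algebra of $\bullet\rightrightarrows\bullet\rightarrow\bullet$, which is wild.
\end{proof}

\subsection{Derivations not preserving the radical}

\begin{lem}\label{lem:singular}
Assume $p\neq2$.
\begin{enumerate}
\item\label{sing1} If a non-wild local algebra $R$ with radical $J$ has a derivation $\delta$ with $\delta(J)\not\subseteq J$, then $R$ is uniserial.
\item\label{sing2} If a two-point algebra $B$ has a derivation $\delta$ with $\delta(J)\not\subseteq J$, then there is exactly one arrow $a$ from $1$ to $2$, and either $M=Ra$ or $S$ is uniserial.
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{sing1} Suppose that $V=J/J^2$ has dimension two. The derivation induces a non-zero linear form $\lambda$ on $V$, and a map $J^2/J^3\to V$ given by $uv\mapsto\lambda(u)v+\lambda(v)u$. Choose a basis with $\lambda(x)=1$ and $\lambda(y)=0$. Since $p\neq2$, the kernel of $V\otimes V\to J^2/J^3$ lies in $\langle y\otimes y,\,x\otimes y-y\otimes x\rangle$. The only pure tensors in this plane are the multiples of $y\otimes y$, contrary to Lemma \ref{lem:pairing}.

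\eqref{sing2} By \eqref{sing1} we have $R=k[x]/(x^n)$, and $\delta(x)$ is a unit. The ideal $MN=(x^r)$, where $1\leq r\leq n$, is stable under $\delta$. So $r=0$ in $k$, and $r\geq3$. Hence $x$ is a loop with $x^2\notin\fm^3$. There is thus just one arrow $a$, and case \eqref{sh3} of Lemma \ref{lem:shape} does not occur.

It remains to consider the case $M=aS$, in which $xa\in k\,ay+\fm^3$. We have $\delta(xa)\notin\fm^2$, whereas $\delta(\fm^3)\subseteq\fm^2$. So $xa\notin\fm^3$. Therefore $ay\in k\,xa+\fm^3$, and $M=Ra$.
\end{proof}

\section{Hochschild cohomology of non-wild local algebras}\label{sec:local}

In this section $R$ is a non-wild local algebra with radical $J$, and $V=J/J^2$. For $i\geq1$ let $\fd_i$ be the space of derivations with $\delta(J)\subseteq J^i$. Then $\fd_1=\Der_{\rad}(R)$ and $[\fd_i,\fd_j]\subseteq\fd_{i+j-1}$.

\begin{lem}\label{lem:types}
If $R$ is not uniserial, then it is of one of the following types.
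\begin{description}
\item[Short] $J^3=0$, or $J^4=0$ and $\dim J^2/J^3=2$.
\item[Nodal] There are generators $x,y\in J$ with $xy\in J^3$ and $yx\in ky^2+J^3$. Moreover, $\dim J^2/J^3=2$ or $y^2\in J^3$.
\item[Dihedral] $J^4\neq0$, and there are generators $x,y\in J$ with $x^2,y^2\in J^3$.
\end{description}
\end{lem}
\begin{proof}
We compute in $\gr R$, and may assume $V^3\neq0$. If $\dim V^2=1$, the multiplication is given by a bilinear form $\beta$, and there is a non-zero trilinear form $\beta\otimes\lambda=\lambda'\otimes\beta$. It follows that $\beta$ is a multiple of $\lambda\otimes\lambda$. Taking $y\in\ker\lambda$, we see that $R$ is nodal.

Otherwise Lemma \ref{lem:pairing} shows that $\dim V^2=2$, and gives bases $u,u'$ and $v,v'$ of $V$ with $uv=u'v'=0$. If $v\in ku'$, then $R$ is nodal with $x=u$ and $y=u'$. The case $v'\in ku$ is symmetric. If $v\in ku$ and $v'\in ku'$, then $R$ is dihedral or short.

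In the remaining cases we may assume by symmetry that $v\notin ku'$ and $v'\notin ku\cup ku'$. Then $v'V$ contains $u'v$ and $uv'$, so $v'V=V^2$ and $u'V^2=0$. Hence $V^4=uV^3=u(kv+ku')V^2=0$, and $R$ is short.
\end{proof}

If an algebra is of more than one type, we fix one of them.

\begin{defn}
A derivation $\delta$ of $R$ is \emph{small} if $R$ is uniserial and $\delta=0$, or if $R$ is not uniserial and $\delta(R)\subseteq\soc(R)\cap J^2$.
\end{defn}

A small derivation kills $J^2$, and its values are annihilated by $J$ on both sides. The aim of this section is to prove the following three propositions. The first two are used in \S\ref{sec:main}, and the last two in \S\ref{sec:centre}.

\begin{prop}\label{prop:omega}
There is a homomorphism of Lie algebras $\omega:\HHH^1_{\rad}(R)\to W(R)$, where $W(R)$ is a direct sum of at most two algebras $\fw_n$ with $n\leq\dim R$, which has the following property. Let $\fn\subseteq\Der_{\rad}(R)$ be a Lie algebra of nilpotent derivations, and let $\delta\in[\fn,\fn]$ satisfy $\omega(\delta)=0$. Then $\delta-\ad(u)$ is small for some $u\in J^2$.
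\end{prop}

\begin{prop}\label{prop:comm}
\leavevmode
\begin{enumerate}
\item If $R$ is not dihedral, then $J^2$ is commutative and $J^3$ is central.
\item Let $R$ be dihedral, and let $\xi,w\in J$ be any two generators of $R$. Then there is a subspace $C\subseteq J^2$ of pairwise commuting elements such that
\[
J^2=C+Cw+k\,\xi w,\qquad CC+\xi C\subseteq C,\qquad [C,\xi]\subseteq\soc(R).
\]
\item Let $I\subseteq J$ be an ideal with $R/I$ uniserial. Then $I^5\subseteq R\,(I\cap Z(R))$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:size}
There is a central element $\tau\in J$ with $\dim R/\tau R$ bounded. There is also a derivation $d\in\Der_{\rad}(R)$ such that each of the two maps
\[
Z(R)\xrightarrow{\ \sigma\mapsto\sigma d\ }\HHH^1_{\rad}(R)\xrightarrow{\ \omega\ }W(R)
\]
has kernel and cokernel of bounded dimension.
\end{prop}

We begin with some reductions. By Engel's theorem, $\fn$ acts on $V$ by strictly triangular matrices. Together with Lemma \ref{lem:pairing} this gives
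\begin{equation}\label{eq:deep}
[\fn,\fn]\subseteq\fd_2,\qquad\text{and}\qquad \fn\subseteq\fd_2\ \text{ if }\dim J^2/J^3=2 .
\end{equation}
If $R$ is not dihedral, part (3) of Proposition \ref{prop:comm} follows from part (1). For the second assertion of Proposition \ref{prop:size} it is enough to bound the kernel of $\omega$, and the kernel and cokernel of the composite map.

If $R=k[t]/(t^n)$, all three propositions hold with $\omega$ the inclusion into $\fw_n$, $\tau=t$ and $d=t\partial_t$. If $R$ is short, it has bounded dimension, and $[\fn,\fn]$ consists of small derivations by \eqref{eq:deep}. So we may take $W(R)=0$, $\tau=0$ and $d=0$. Two types remain.

\subsection{The nodal case}
Here $J^i/J^{i+1}$ is spanned by $x^i$ and $y^i$, so $J=xk[x]+yk[y]$.

\begin{lem}\label{lem:nodal}
After changing $x$ and $y$ by elements of $J^2$ we have $xy=0$ and $yx\in\soc(R)$. In particular $J^2$ is central.
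\end{lem}
\begin{proof}
If $xy\equiv\alpha x^i+\beta y^i$ modulo $J^{i+1}$ with $i\geq3$, then
\[
(x-\beta y^{i-1})(y-\alpha x^{i-1})\in J^{i+1}.
\]
Repeating this we reach $xy=0$. Write $w=yx=f(x)+g(y)$ with $f\in t^3k[t]$ and $g\in t^2k[t]$. From $xw=wy=0$ we get $xf(x)=g(y)y=0$. Hence
\[
wx=g(y)x\in R\,yw\qquad\text{and}\qquad yw=yf(x)\in wx\,J .
\]
So $wx\in R\,wx\,J$, which forces $wx=0$ and then $yw=0$. It follows that $x^2$ and $y^2$ commute with $x$ and $y$, and that $J^2=x^2k[x]+y^2k[y]$ is central.
\end{proof}

This proves Proposition \ref{prop:comm} in the nodal case.

\begin{proof}[Proof of Proposition \ref{prop:omega} in the nodal case]
Let $n=n_x$ be minimal with $x^{n+1}=0$. For $\delta\in\fd_1$ write $\delta(x)=\phi(x)+\psi(y)$ with $\phi,\psi\in tk[t]$. Since $x\delta(x)=x\phi(x)$, the polynomial $\phi$ is well defined modulo $t^n$. Put
\[
\omega_x(\delta)=\phi\,\partial_t\in\fw_n .
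\]
For $F\in tk[t]$ we have $x\,\delta(F(x))=xF'(x)\phi(x)$. Applying $\delta$ to $xF(y)=0$ gives $x\,\delta(F(y))=-\psi(y)F(y)$. For two derivations we therefore find
\[
x\,\delta_1\delta_2(x)=x\,\phi_1(x)\phi_2'(x)-\psi_1(y)\psi_2(y).
\]
The last term is symmetric, so $\omega_x$ is a homomorphism of Lie algebras. It kills the inner derivations, because $[R,x]\subseteq\soc(R)$. Passing to the opposite algebra, we define $n_y$ and $\omega_y$ by means of $\delta(y)y$. Put $\omega=(\omega_x,\omega_y)$.

Let $\delta\in[\fn,\fn]$ with $\omega(\delta)=0$. Then $\delta(x)$ and $\delta(y)$ lie in the central ideal $J^2$, and $x\delta(x)=\delta(y)y=0$. Since $x\delta(y)=-\delta(x)y$, the derivation $\delta$ is small as soon as $\delta(x)y=0$. This is clear if $y^2\in J^3$, for then $J^2=x^2k[x]$.

Otherwise $\fn\subseteq\fd_2$, and we show that $\eta_1\eta_2(x)\,y=0$ for all $\eta_1,\eta_2\in\fd_2$. Write $\eta_2(x)=\phi(x)+\psi(y)$ with $\phi,\psi\in t^2k[t]$. As the values of $\eta_1$ are central,
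\[
\eta_1\eta_2(x)\,y=\eta_1(x)\phi'(x)y+\psi'(y)\eta_1(y)y\ \in\ \psi'(y)\,y^3k[y]\ \subseteq\ \psi(y)\,y^2k[y].
\]
Finally $\psi(y)y^2=\eta_2(x)y^2=-x\eta_2(y)y=-\eta_2(y)xy=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:size} in the nodal case]
Take $\tau=x^2+y^2$, so that $J^3\subseteq\tau R$. The rule $xr=xf_r(x)$ defines an algebra homomorphism $r\mapsto f_r$ from $R$ to $k[t]/(t^{n_x})$, and $r\mapsto x^2f_r'(x)$ is a derivation. Adding the analogous derivation for $y$ gives $d$ with $d(x)=x^2$ and $d(y)=y^2$.

For $j\geq2$ we have $\omega(x^jd)=(t^{j+2}\partial_t,0)$ and $\omega(y^jd)=(0,t^{j+2}\partial_t)$. So the composite map has bounded cokernel. Its kernel is then bounded too, since $\dim R\leq1+n_x+n_y$.

If $\omega(\delta)=0$, then $x\delta(x)=0$, and $\delta(x)y=-x\delta(y)$ lies in $xk[x]\cap yk[y]$. This intersection is annihilated by $x$, so it has dimension at most one. The map $r\mapsto(xr,ry)$ on $J$ has a kernel of dimension at most two. Hence $\delta(x)$ lies in a fixed space of dimension at most three, and so does $\delta(y)$.
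\end{proof}

\subsection{The dihedral case}
Let $D=k\langle x,y\rangle/(x^2,y^2)$, graded by length. Each $D_i$ with $i\geq1$ has the two alternating words as a basis. The element $z=xy+yx$ is central, and $D/(z)$ is the exterior algebra on $x,y$. For $j\geq1$ and $f$ of degree $2j$ or $2j+1$, a direct computation gives
\begin{align}
xf-fx=0&\iff f\in kz^j\ \text{ or }\ f\in kz^jx,\label{eq:D1}\\
xf+fx=0&\iff f\in k[x,z^{j-1}y]\ \text{ or }\ f\in kz^jx .\label{eq:D2}
\end{align}
The elements in \eqref{eq:D1} are of the form $xq+qx$, with $q$ a multiple of $z^{j-1}y$ or of $(xy)^j$ respectively.

Let $\ell\geq5$ be minimal with $J^\ell=0$, and put $n=\lceil\ell/2\rceil$. The ideal generated by any non-zero element of $D_i$ contains $D_{i+1}$. So the surjection $D\to\gr R$ is bijective in degrees at most $\ell-2$.

\begin{lem}\label{lem:dihedral}
The generators can be chosen such that
\[
x^2,y^2\in J^{\ell-2},\qquad x^2y,\ yx^2,\ xy^2,\ y^2x\in J^{2n-1},\qquad (xy)^{n-1}\notin J^{2n-1}.
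\]
\end{lem}
\begin{proof}
Suppose $x^2\in J^i$ with $3\leq i\leq\ell-3$, and let $f\in D_i$ be its class. Since $x$ commutes with $x^2$, \eqref{eq:D1} gives $f=xq+qx$ with $q$ of degree $i-1$. Then $(x-q)^2\in J^{i+1}$. In this way we reach $x^2\in J^{\ell-2}$, and likewise for $y$.

If $\ell$ is even, the second assertion follows. If $\ell=2j+3$ is odd, one more substitution removes the coefficient of $(xy)^jx$ in $x^2$. Then $x^2\in k(yx)^jy+J^{\ell-1}$, so $x^2y=yx^2=0$. The same applies to $y$. The last assertion holds after interchanging $x$ and $y$ if necessary, because $J^{2n-2}\neq0$.
\end{proof}

From now on $z=xy+yx\in R$. We have $[z,x]=[y,x^2]$ and $[z,y]=[x,y^2]$, so $[z,R]\subseteq J^{\ell-1}$. Hence $z$ commutes with $J^2$, and $z^j$ is central for $j\geq2$.

\begin{proof}[Proof of Proposition \ref{prop:comm} in the dihedral case]
For (2), let $C$ be spanned by $J^{\ell-1}$ and the elements $z^i\xi^j$ with $i\geq1$ and $j\geq0$. The description of $D/(z)$ shows that $D$ is generated over $k[z]$ by the classes of $1,\xi,w,\xi w$. This gives the formula for $J^2$. The other assertions follow from $[z,R]\subseteq J^{\ell-1}$.

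In (3) we have $I\not\subseteq J^2$, and therefore $J^2\subseteq I$. So $z^2\in I\cap Z(R)$, and $I^5\subseteq J^5\subseteq Rz^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:omega} in the dihedral case]
The algebra $R/J^{\ell-2}\cong D/D_{\geq\ell-2}$ has a derivation $E$ with $E(x)=x$ and $E(y)=0$. For $j\geq1$, multiplication by $z^j$ is a bimodule map $J/J^{\ell-2}\to R$. So $d_j=z^jE$ is a derivation of $R$, and evaluating at $x$ and $y$ shows that $[d_i,d_j]=(j-i)d_{i+j}$. Let $\mathfrak e$ be the span of the $d_j$. We claim that
\begin{equation}\label{eq:d2}
\fd_2=\ad(J)+\mathfrak e+\fd_{\ell-2}.
\end{equation}
Let $\delta\in\fd_i$ with $2\leq i\leq\ell-3$. Since $\delta(x^2)\in\delta(J^3)\subseteq J^{i+2}$, the class of $\delta(x)$ in $D_i$ is as in \eqref{eq:D2}, and symmetrically for $\delta(y)$. If $i=2j$, it follows that $\delta$ agrees modulo $\fd_{i+1}$ with a linear combination of $\ad(z^{j-1}y)$ and $\ad(z^{j-1}x)$. If $i=2j+1$, it agrees with a linear combination of $d_j$ and $\ad((xy)^j)$, since in $D$ the latter sends $x$ to $z^jx$ and $y$ to $-z^jy$. This proves \eqref{eq:d2}. By \eqref{eq:deep} we obtain
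\begin{equation}\label{eq:nn}
[\fn,\fn]\subseteq[\fd_2,\fd_2]\subseteq\ad(J^2)+\mathfrak e+\fd_{\ell-1}.
\end{equation}

To define $\omega$ we pass to $\bar R=R/J^{2n-1}$ and put $t=xy$. The subalgebra $T$ generated by $t$ is isomorphic to $k[t]/(t^n)$. Let $O$ be the span of the alternating words of odd length at least three. Comparing leading terms shows that $T\cap O=0$. By Lemma \ref{lem:dihedral},
\[
[t,t^jx]=t^{j+1}x,\qquad [t,yt^j]=-yt^{j+1},\qquad [t,(yx)^j]=0
\]
in $\bar R$, so $[t,\bar R]=O$.

A radical preserving derivation $\delta$ of $\bar R$ stabilises the lines $kx$ and $ky$ in $V$, by Lemma \ref{lem:pairing}. Hence
\[
\delta(t)\in(kx+J^2)y+x(ky+J^2)\subseteq tT\oplus O .
\]
Let $\phi(t)$ be the component in $tT$, and put $\omega(\delta)=\phi\,\partial_t\in\fw_n$. This linear map kills the inner derivations. Every $\delta$ is the sum of an inner derivation and one which stabilises $T$, and on the latter $\omega$ is restriction to $T$. So $\omega$ is a homomorphism of Lie algebras. We compose it with the map $\HHH^1_{\rad}(R)\to\HHH^1_{\rad}(\bar R)$.

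We have $\omega(\fd_{\ell-1})=0$ and $\omega(d_j)=t^{j+1}\partial_t$. These images are linearly independent for $1\leq j\leq n-2$, and $d_j\in\fd_{\ell-1}$ for $j\geq n-1$. By \eqref{eq:nn}, an element of $[\fn,\fn]$ killed by $\omega$ therefore lies in $\ad(J^2)+\fd_{\ell-1}$. The elements of $\fd_{\ell-1}$ are small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:size} in the dihedral case]
Take $\tau=z^2$ and $d=d_1$. For $j\geq2$ we have $\omega(z^jd)=t^{j+2}\partial_t$, so the composite map has bounded cokernel. If the leading term of a central element has degree at most $\ell-3$, it is central in $D$, and so a multiple of a power of $z$. Thus $\dim Z(R)\leq n+4$, and the kernel of the composite is bounded as well. The kernel of $\omega$ is bounded by \eqref{eq:d2}, since $\fd_1/\fd_2$ and $\fd_{\ell-2}$ have bounded dimension.
\end{proof}

\section{Hochschild cohomology of non-wild algebras}\label{sec:main}

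We can now state the main theorem in all characteristics.

\begin{thm}\label{thm:main}
Let $A$ be a non-wild algebra, and put $h=\max_i\dim e_iAe_i$. Let $L=\HHH^1(A)$ if $p\neq2$, and $L=\HHH^1_{\rad}(A)$ if $p=2$. Then $L$ has an abelian ideal $\fa$ such that $L/\fa$ embeds in a finite direct sum of Lie algebras of the form $\mathfrak{gl}_2$, $\mathfrak{pgl}_2$ and $\fw_n$ with $n\leq\max(h,3)$.
\end{thm}

Note that $\fw_3$ contains the two-dimensional non-abelian Lie algebra $\langle t\partial_t,t^2\partial_t\rangle$. If $p\neq2$, then $\mathfrak{pgl}_2\cong\mathfrak{sl}_2$, the algebra $\mathfrak{gl}_2$ embeds in $\mathfrak{sl}_2\oplus\fw_3$, and every solvable subalgebra of $\mathfrak{sl}_2$ embeds in $\fw_3$. So Theorem \ref{thm:main} implies Theorem \ref{thm:intro-main}.

\subsection{Structure of the proof}
The main ingredient, besides Proposition \ref{prop:omega}, is the following statement on two-point algebras.

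\begin{prop}\label{prop:two}
Let $B$ be a two-point algebra, and let $\fn$ be a Lie algebra of nilpotent derivations of $B$ which preserve $\fm$. Let $\fk$ be the space of those
\[
\delta\in[\fn,\fn]+\ad(J^2\oplus K^2)
\]
whose restrictions to $R$ and $S$ are small. Then the elements of $\fk$ commute on $M$.
\end{prop}

If there is one arrow from $1$ to $2$, we treat cases \eqref{sh1} and \eqref{sh2} of Lemma \ref{lem:shape} in \S\ref{sec:cyclic}, and case \eqref{sh3} in \S\ref{sec:four}. The case of two arrows is in \S\ref{sec:double}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}. The proposition is unchanged if we pass to the opposite algebra and interchange the vertices, and we refer to this as duality. The following lemma is used repeatedly.

\begin{lem}\label{lem:gamma}
Let $\Gamma\subseteq\End_k(M)$ be a subspace of pairwise commuting operators, and let $a\in M$ satisfy $\Gamma M=\Gamma a$. Then any two linear maps $f,f':M\to\Gamma a$ which commute with $\Gamma$ commute with each other.
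\end{lem}
\begin{proof}
Write $f(a)=\gamma a$ with $\gamma\in\Gamma$, and put $g=f-\gamma$. Then $g$ commutes with $\Gamma$, maps $M$ into $\Gamma a$ and kills $\Gamma a$. Write $f'=\gamma'+g'$ in the same way. Then $gg'=g'g=0$, and so $[f,f']=0$.
\end{proof}

\subsection{Cyclic bimodules}\label{sec:cyclic}
Assume that there is exactly one arrow $a$ from $1$ to $2$. If $R$ and $S$ are uniserial, then $\fk$ acts on $M=RaS$ by bimodule maps, and Lemma \ref{lem:gamma} applies to the image of $R\otimes S$.

Next assume $M=Ra$; the case $M=aS$ is dual. If $R$ is uniserial we take $\Gamma=R$, acting from the left. So let $R$ have two generators. By Lemma \ref{lem:cyclic}, both $M/JM$ and $JM/J^2M$ have dimension at most one. They are therefore killed by $\fn$, and by right multiplication with $K$. It follows that
\[
\fk M\subseteq J^2M=J^2a .
\]
The elements of $\fk$ kill $J^2$, so they commute with left multiplication by $J^2$. If $R$ is not dihedral, we take $\Gamma=J^2$.

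If $R$ is dihedral, Lemma \ref{lem:cyclic} provides $w\in J\setminus J^2$ with $wa\in J^2a$. After changing $w$ by an element of $J^2$ we have $wa=0$. Choose a second generator $\xi$, and let $C$ be as in Proposition \ref{prop:comm}. Then $J^2a=Ca$, and we take $\Gamma=C$.

\subsection{The quiver with four arrows}\label{sec:four}
Now let the quiver be \eqref{eq:four}, with $x^2,ab,ba,y^2\in\fm^3$. By \S\ref{sec:cyclic} and duality we may assume that $R$ is not uniserial. Each $\fm^i$ is spanned by the subpaths of length at least $i$ of the periodic path $xayb\,xayb\cdots$. Those from $1$ to $2$ are
\begin{equation}\label{eq:paths}
a;\quad xa,\ ay;\quad xay;\quad aybxa;\quad xaybxa,\ aybxay;\quad\dots
\end{equation}
The algebra $R$ is generated by $x$ and $w=ayb$. Put $M_i=e_1\fm^ie_2$ and $P=ka+k\,ay$. From \eqref{eq:paths} we read off
\[
M=RP,\qquad M_3\subseteq MK,\qquad M_4=M_5\subseteq J^2M .
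\]
All arrow spaces are one-dimensional, so $\fn\fm\subseteq\fm^2$ and $\fk\fm^i\subseteq\fm^{i+2}$. In particular $\fk a\subseteq k\,xay+M_5$. The commutator of two elements of $\fk$ vanishes on $R$ and $S$, so we only have to show that it kills $a$.

\emph{Suppose first that $\fk a\subseteq M_5$.} We claim that $J^2M=CP$ for a subspace $C\subseteq J^2$ of pairwise commuting elements. If $R$ is not dihedral, take $C=J^2$. If it is, apply Proposition \ref{prop:comm} to $\xi=x$ and $w$. Since $wP\subseteq M_4\subseteq J^2M$, we get
\[
J^2M=(C+Cw+k\,xw)P\subseteq CP+(C+kx)J^2M .
\]
Iterating this inclusion proves the claim, because $(C+kx)C\subseteq C$ and $J$ is nilpotent.

For $\delta,\delta'\in\fk$ write $\delta(a)=c_0a+c_1ay$ and $\delta'(a)=c_0'a+c_1'ay$ with coefficients in $C$. We have $\delta'(c_i)=0$, and $c_1a\,\delta'(y)\in MK\delta'(y)=0$. Therefore
\[
\delta'\delta(a)=\sum_{i,j\in\{0,1\}}c_ic_j'\,a\,y^{i+j},
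\]
which is symmetric in $\delta$ and $\delta'$.

\emph{Suppose now that $\fk a\not\subseteq M_5$.} Choose $\delta_0\in\fk$ with $\delta_0(a)\equiv xay$ modulo $M_5$. We have $\delta_0(b)\equiv\mu\,ybx$ modulo $\fm^4$ for some $\mu\in k$. Since $\delta_0(ab)$ and $\delta_0(ba)$ lie in $\fm^5$,
\[
xayb\equiv-\mu\,aybx\quad\text{and}\quad bxay\equiv-\mu\,ybxa\pmod{\fm^5}.
\]
Hence $xayb\cdot xa\equiv-\mu\,aybx^2a\equiv0$ and $ay\cdot bxay\equiv-\mu\,ay^2bxa\equiv0$ modulo $\fm^7$. Every longer path in \eqref{eq:paths} begins with one of these two. So $M_i=M_{i+1}$ for all $i\geq6$, and $M_6=0$.

We have $\fk=k\delta_0\oplus\fk'$, where $\fk'a\subseteq M_5$. It suffices to show that each $\delta'\in\fk'$ commutes with each $\delta\in\fk$. Since $\fk M_5\subseteq M_7=0$, we have $\delta\delta'(a)=0$, and $\delta'\delta(a)$ is a multiple of
\[
\delta'(xay)=\delta'(x)ay+x\delta'(a)y+xa\delta'(y).
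\]
Here $\delta'(x)\in k\,ayb+\fm^4$ and $\delta'(y)\in k\,bxa+\fm^4$. As $ab,ba\in\fm^3$, all three terms lie in $M_6=0$.

\subsection{Two parallel arrows}\label{sec:double}
Assume that there are two arrows from $1$ to $2$. There are no loops, so
\[
J=MN,\qquad K=NM,\qquad JM=MK .
\]
The arrow spaces are $U=M/JM$ and $U'=N/NJ$, and we have $UU'=J/J^2$ and $U'U=K/K^2$.

There is an element $a\in M\setminus JM$ with $U'a=U'U$. This is clear if $\dim U'U\leq1$, and otherwise we take $v_1+v_2$ in Lemma \ref{lem:pairing}, applied to $U'\otimes U$. The left ideal $Na$ of $S$ then equals $K$ by Nakayama's lemma. Hence
\[
JM=MK=MNa=Ja .
\]

The Lie algebra $[\fn,\fn]$ acts trivially on the two-dimensional space $U$, so $\fk M\subseteq JM$. If $R$ is uniserial we can therefore take $\Gamma=J$ in Lemma \ref{lem:gamma}.

Otherwise $\dim UU'=2$, and $\fn$ acts trivially on $U$ and $U'$ by Lemma \ref{lem:pairing}. So $\fn M\subseteq JM$ and $\fn J\subseteq J^2$, which gives
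\[
\fk M\subseteq J^2M=J^2a .
\]
If $R$ is not dihedral we take $\Gamma=J^2$.

Let $R$ be dihedral. By Lemma \ref{lem:pairing} there is a $b\in N$ such that $w=ab\notin J^2$. Put $v=ba\in K$, so that $av=wa$. Choose a second generator $\xi$ of $R$, and let $C$ be as in Proposition \ref{prop:comm}. Let $\Gamma$ be spanned by the operators
\[
m\mapsto cm,\qquad m\mapsto cmv,\qquad m\mapsto\xi mv\qquad(c\in C).
\]
They commute, because $[C,\xi]Mv\subseteq\soc(R)JM=0$. We have $\Gamma M\subseteq J^2M$ and
\[
\Gamma a=(C+Cw+k\,\xi w)a=J^2a=J^2M .
\]
Finally, each $\delta\in\fk$ commutes with $\Gamma$, since
\[
\delta(C)=0,\qquad\delta(\xi)Mv\subseteq\delta(\xi)JM=0,\qquad JM\delta(v)=MK\delta(v)=0 .
\]
So Lemma \ref{lem:gamma} applies once more. This completes the proof of Proposition \ref{prop:two}.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Put $R_i=e_iAe_i$ and $J_i=\rad(R_i)$. Let $\fg$ be the Lie algebra of derivations of $A$ which kill the $e_i$, and which preserve the radical if $p=2$. Then $L=\fg/\mathfrak i$, where $\mathfrak i=\ad(\bigoplus_iR_i)$.

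Call a vertex $i$ \emph{regular} if $\fg J_i\subseteq J_i$. Call $e_iAe_j$ \emph{triangular} if $i$ and $j$ are regular and $\fg$ stabilises a complete flag in $e_iAe_j$. Let $A'$ be the sum of the triangular spaces $e_iAe_j$. Let $\fz\subseteq\fn$ be the ideals of $\fg$ consisting of the elements which act on $A'$ as zero and nilpotently, respectively.

\emph{Step 1. The Lie algebra $\fq=\fg/(\fz+[\fn,\fn]+\mathfrak i)$ embeds in a sum of copies of $\fw_3$.}

The semisimple and nilpotent parts of an element of $\fg$ lie in $\fg$. So $\fg/\fz\subseteq\mathfrak{gl}(A')$ is a Lie algebra of triangular matrices which is closed under Jordan decomposition. Let $\ft$ be maximal among its abelian subalgebras of semisimple elements. Then $\fg/\fz$ is the sum of $[\ft,\fg/\fz]\subseteq\fn/\fz$ and the centraliser of $\ft$. An element of the centraliser has its semisimple part in $\ft$. Hence $\fg/\fz=\ft\oplus\fn/\fz$.

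The image of $\fn$ in $\fq$ is an abelian ideal on which $\ft$ acts diagonalisably. Let $\fq_0$ be the sum of its zero weight space and the image of $\ft$. Then $\fq_0$ is abelian, and $\fq=\fq_0\ltimes\bigoplus_\nu kv_\nu$ for commuting eigenvectors $v_\nu$ of $\fq_0$. Such a Lie algebra embeds in the direct sum of $\fq_0$ and one two-dimensional non-abelian Lie algebra for each $\nu$. This proves Step 1.

\emph{Step 2. The homomorphism.}

Let $\Phi$ be the direct sum of the following homomorphisms on $\fg$, all of which kill $\mathfrak i$.
\begin{enumerate}[label=(\alph*)]
\item\label{ha} The projection onto $\fq$.
\item\label{hb} For each $i$ with $R_i$ uniserial, the restriction to $\Der(R_i)=\fw_{\dim R_i}$. By Lemma \ref{lem:singular} this includes all vertices which are not regular.
\item\label{hc} For each other $i$ with $R_i$ triangular, the map $\omega$ to $W(R_i)$.
\item\label{hd} For each remaining $i$, the action on $J_i/J_i^2$. By Lemma \ref{lem:flag} this is a map to $\mathfrak{gl}_2$, and $J_i^3=0$.
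\item\label{he} For each $i\neq j$ such that $M=e_iAe_j$ is two-dimensional and $J_iM=MJ_j=0$, the map to $\mathfrak{pgl}(M)$.
\end{enumerate}
Put $\fa=\ker(\Phi)/\mathfrak i$. By Step 1, $L/\fa$ embeds in a direct sum of the required form.

\emph{Step 3. The ideal $\fa$ is abelian.}

By \ref{ha}, a class in $\fa$ has a representative in $\fz+[\fn,\fn]$. For each vertex $i$ as in \ref{hc}, its restriction to $R_i$ satisfies the hypotheses of Proposition \ref{prop:omega}, and we subtract the resulting inner derivation $\ad(u_i)$. So every class in $\fa$ has a representative
\[
\delta\in\ker(\Phi)\cap\Bigl(\fz+[\fn,\fn]+\sum_i\ad(J_i^2)\Bigr)
\]
which is small on $R_i$ for these vertices. By \ref{hb} and \ref{hd} it is small on the other $R_i$ as well. We show that two such representatives commute on each $e_iAe_j$. For $i=j$ this holds because small derivations map $R_i$ into $J_i^2$ and kill $J_i^2$.

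Let $i\neq j$ and $M=e_iAe_j\neq0$, and consider the two-point algebra $B=(e_i+e_j)A(e_i+e_j)$. There are three cases.

If $i$ is not regular, then $p\neq2$ and $R_i$ is uniserial. By Lemma \ref{lem:singular}, either $M$ is cyclic over $R_i$, or $R_j$ is uniserial and $M$ is cyclic over $R_i\otimes R_j$. Our derivations vanish on every uniserial $R_l$. So they act as endomorphisms of a cyclic module over a commutative ring, and they commute. The case where $j$ is not regular is dual.

If $i$ and $j$ are regular and $\fg$ stabilises a complete flag in $B$, then $B\subseteq A'$. So $\fz$ kills $B$, $\fn$ acts nilpotently on it, and Proposition \ref{prop:two} applies.

In the remaining case Lemma \ref{lem:flag} shows that $B$ has no loops and $\fm^3=0$. Then $J_iM=MJ_j=0$ and $\dim M\leq2$. By \ref{he} our derivations act on $M$ as scalars.\qed

\section{Hochschild cohomology as a module over the centre}\label{sec:centre}

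\begin{thm}\label{thm:centre}
There is an absolute constant $c$ such that, for every non-wild algebra $A=kQ/I$, the following hold.
\begin{enumerate}
\item There is a class $\theta\in\HHH^1(A)$ such that the kernel and the cokernel of $Z(A)\to\HHH^1(A):\sigma\mapsto\sigma\theta$ have dimension at most $c\,|Q_0|$.
\item The ideal $\fa$ constructed in \S\ref{sec:proof} has dimension at most $c\,|Q_0|$.
\end{enumerate}
\end{thm}

For local algebras this follows from Proposition \ref{prop:size}. To pass from the algebras $e_iAe_i$ to $A$, we first extend central elements and then use them to extend derivations.

\subsection{Extending central elements}

\begin{lem}\label{lem:six}
In a two-point algebra we have $J^6M\subseteq MNM$.
\end{lem}
\begin{proof}
If there is no loop at $1$, then $J=MN$. So we may assume that the quiver is a subquiver of \eqref{eq:four}. In $\bar B=B/BNB$ the local algebras are generated by $x$ and by $y$. The bimodule $M/MNM$ is generated by $a$, and may be identified with a quotient algebra $\Lambda$ of the polynomial ring $k[x,y]$. Suppose that $x^6\neq0$ in $\Lambda$.

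If $\Lambda$ is not uniserial, then $x^2$, $xa$ and $ay$ are linearly independent in $\bar B/\rad^3(\bar B)$. Grade this algebra with $x,y$ in degree one and $a$ in degree zero. Its truncation at $1_0,1_1,1_2,2_0,2_1$ is the path algebra of a quiver of type $\widetilde A_3$ with one further arrow attached, which is wild.

If $\Lambda$ is uniserial, then it is generated by $x$ or by $y$, and $\dim\Lambda\geq7$. Every homomorphism $X\to Y$ of $\Lambda$-modules defines a $\bar B$-module, with $X$ at the first vertex and $Y$ at the second. If $x$ generates $\Lambda$, this exact functor is fully faithful on the category of surjections. If $y$ does, it is fully faithful on the category of injections. Both categories are equivalent to the category in \ref{W4}, so $\bar B$ is wild again.
\end{proof}

\begin{lem}\label{lem:extend}
There is an absolute constant $c_0\geq1$ with the following property. Let $A$ be non-wild, let $e=e_i$, and let $\tau$ be a central element of $eAe$ lying in its radical. Then $\tau^{c_0}=e\zeta$ for some $\zeta\in Z(A)\cap AeA$.
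\end{lem}
\begin{proof}
Let $j\neq i$ with $M=eAe_j\neq0$, and use the notation of \S\ref{sec:prelim} for $(e+e_j)A(e+e_j)$. The algebra $S/NM$ is uniserial. Put $Z'=NM\cap Z(S)$. By Lemma \ref{lem:six} and Proposition \ref{prop:comm},
\[
\tau^{30}M\subseteq M(NM)^5\subseteq MZ' .
\]
By Proposition \ref{prop:size} and Nakayama's lemma, $R$ and $S$ are generated as modules over their centres by a bounded number of elements. So $M$ is generated over the commutative ring $Z(R)\otimes Z(S)$ by $g$ elements, where $g$ is an absolute constant. By the Cayley--Hamilton theorem, $\tau_0=\tau^{30g}$ acts on $M$ like an element of the ideal $Z(R)\otimes Z'$.

For $\sigma\in Z(R)$, $m,m'\in M$ and $n\in N$ we have $\sigma m\,nm'=m\,n\sigma m'$. Hence there is a $\kappa_j\in NM$ with $\tau_0m=m\kappa_j$ for all $m\in M$. Put $\kappa=\tau_0+\sum_j\kappa_j\in AeA$. Then $\tau_0m=m\kappa$ for all $m\in eA$. Dually, there is a $\kappa'\in AeA$ with $n\tau_0=\kappa'n$ for all $n\in Ae$.

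It follows that $\kappa'\alpha=\alpha\kappa$ for all $\alpha\in AeA$. In particular $\kappa'\kappa'=\kappa'\kappa=\kappa^2$. For arbitrary $\alpha\in A$ we get
\[
\kappa^2\alpha=\kappa'(\kappa'\alpha)=\kappa'(\alpha\kappa)=\alpha\kappa^2 .
\]
So $\zeta=\kappa^2$ is central, and $e\zeta=\tau^{60g}$.
\end{proof}

\subsection{Extending derivations}
The next lemma holds for any algebra. It adapts the dual basis proof of the Morita invariance of $\HHH^1$, as recalled in \cite[Proposition 2.1]{ER}, which is the case $\zeta=1$.

\begin{lem}\label{lem:morita}
Let $e\in A$ be an idempotent and $\zeta\in Z(A)\cap AeA$. Then $\zeta^3$ annihilates the cokernel of $Z(A)\to Z(eAe)$, and the kernel and the cokernel of $\HHH^1(A)\to\HHH^1(eAe)$.
\end{lem}
\begin{proof}
Put $\zeta_0=e\zeta$. Write $\zeta=\sum_\nu n_\nu m_\nu$ with $n_\nu\in Ae$ and $m_\nu\in eA$. We can arrange that $n_1=e$ and $m_1=\zeta_0$, and that $en_\nu=m_\nu e=0$ for $\nu>1$.

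For $\sigma\in Z(eAe)$ put $T(\sigma)=\sum_\nu n_\nu\sigma m_\nu$. For $\alpha\in A$,
\[
T(\sigma)\alpha\zeta=\sum_{\nu,\mu}n_\nu\,\sigma\,(m_\nu\alpha n_\mu)\,m_\mu=\zeta\alpha T(\sigma).
\]
So $\zeta T(\sigma)$ is central, and its image in $Z(eAe)$ is $\zeta_0^2\sigma$.

For $d\in\Der(eAe)$ put $F(\alpha)=\sum_{\nu,\mu}n_\nu\,d(m_\nu\alpha n_\mu)\,m_\mu$. Let $\gamma=\zeta T(d(\zeta_0))$, which is central since $d(\zeta_0)\in Z(eAe)$. The Leibniz rule for $d$ gives
\[
F(\alpha\zeta\beta)=\zeta F(\alpha)\beta+\zeta\alpha F(\beta)\qquad\text{and}\qquad F(\zeta\alpha)=\zeta F(\alpha)+\gamma\alpha .
\]
Applying the second formula to $\alpha\beta$ and comparing, we see that $\alpha\mapsto\zeta F(\alpha)-\gamma\alpha$ is a derivation of $A$. It sends $r\in eAe$ to
\[
\zeta_0^2\,d(\zeta_0r)-\zeta_0^2\,d(\zeta_0)r=\zeta_0^3\,d(r).
\]

Finally, a class in the kernel of restriction is represented by a derivation $\delta$ which vanishes on $eAe$. Put $u=\sum_\nu n_\nu\delta(m_\nu)$. For $m\in eA$ we have $um=0$ and $mu=\delta(\zeta_0m)=\zeta\delta(m)$. So $\delta'=\zeta\delta+\ad(u)$ vanishes on $eA$. The Leibniz rule gives $eA\,\delta'(A)=0$, and hence $\zeta\delta'=0$. Thus $\zeta^2\delta$ is inner.
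\end{proof}

\subsection{Proof of Theorem \ref{thm:centre}}
For each vertex $i$ choose $\tau_i$ and $d^{(i)}$ for $R_i=e_iAe_i$ as in Proposition \ref{prop:size}, and $\zeta_i$ with $e_i\zeta_i=\tau_i^{c_0}$ as in Lemma \ref{lem:extend}. By Lemma \ref{lem:morita} there is a class $\theta_i\in\HHH^1(A)$ which restricts to $\tau_i^{3c_0}d^{(i)}$.

Multiplication by $\tau_i^{3c_0}$ has bounded kernel on $R_i$, and hence bounded kernel and cokernel on $Z(R_i)$. Also, $\HHH^1_{\rad}(R_i)$ has codimension at most two in $\HHH^1(R_i)$. So for $\theta=\theta_i$ the map
\begin{equation}\label{eq:localmap}
Z(R_i)\longrightarrow\HHH^1(R_i):\ \sigma\mapsto\sigma\,\theta|_{R_i}
\end{equation}
has kernel and cokernel of dimension at most an absolute constant $c_1$. The rank of a linear map is lower semicontinuous and $k$ is infinite. So for a general linear combination $\theta$ of the $\theta_i$, these bounds hold for all $i$ at once. Fix such a $\theta$.

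Since $Z(A)\subseteq\bigoplus_iZ(R_i)$, the kernel of $\sigma\mapsto\sigma\theta$ has dimension at most $c_1|Q_0|$.

We turn to the cokernel. The nilpotent element $e_i\zeta_i$ acts on the cokernel of \eqref{eq:localmap}, and its $c_1$-th power acts as zero. Given $\delta\in\HHH^1(A)$, Lemma \ref{lem:morita} therefore provides $\sigma\in Z(A)$ such that $\zeta_i^{c_1+3}\delta-\sigma\theta$ restricts to zero on $R_i$. By the same lemma, $\zeta_i^{c_1+6}\delta\in Z(A)\theta$. Let $\zeta$ be a general linear combination of the elements $\zeta_i^{c_1+6}$. Then
\[
\zeta\HHH^1(A)\subseteq Z(A)\theta ,
\]
and $\dim R_i/\zeta R_i$ is bounded for every $i$, again by semicontinuity. Let $H$ be the kernel of multiplication by $\zeta$ on $\HHH^1(A)$. It has the same dimension as $\HHH^1(A)/\zeta\HHH^1(A)$, so it suffices to bound $\dim H$.

The space $e_i(A/\zeta A)e_j$ is generated by at most two elements as a bimodule over $R_i/\zeta R_i$ and $R_j/\zeta R_j$. Its dimension is therefore bounded. If $X$ denotes the annihilator of $\zeta$ in $A$, then $e_iXe_j$ has the same dimension. The long exact sequences in Hochschild cohomology of
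\[
0\to X\to A\to\zeta A\to0\qquad\text{and}\qquad 0\to\zeta A\to A\to A/\zeta A\to0
\]
give
\begin{align*}
\dim H&\leq\dim\HHH^1(A,X)+\dim\HHH^0(A,A/\zeta A)\\
&\leq\sum_{(i\to j)\in Q_1}\dim e_iXe_j+\sum_{i\in Q_0}\dim R_i/\zeta R_i .
\end{align*}
By \ref{W1} the separated quiver has at most as many arrows as vertices, that is, $|Q_1|\leq2|Q_0|$. This proves (1).

For (2), consider the restriction $\fa\to\bigoplus_i\HHH^1(R_i)$. Its image consists of classes of small derivations. The socle of each $R_i$ has bounded dimension, being annihilated by $\tau_i$. So the dimension of the image is at most a bounded multiple of $|Q_0|$. The kernel lies in $H$ by Lemma \ref{lem:morita}.\qed

\section{Consequences and examples}

\subsection{Identities and derived length}

\begin{cor}\label{cor:PI}
Let $A$ be non-wild, and let $L$ be as in Theorem \ref{thm:main}. Then $L$ satisfies the identity
\[
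[\,s_5(x_0;x_1,\dots,x_4),\ s_5(y_0;y_1,\dots,y_4)\,]=0 .
\]
The Lie algebra of upper triangular $5\times5$ matrices is not a subquotient of $L$.
\end{cor}
\begin{proof}
The polynomial $s_5$ vanishes on $\mathfrak{gl}_2$ and $\mathfrak{pgl}_2$, whose adjoint images have dimension three. It is well known that it vanishes on $\Der(k[t])$. Indeed, its value at $f_0\partial_t,\dots,f_4\partial_t$ is an integral combination of products of derivatives of the $f_i$, of total order four, and it is alternating in $f_1,\dots,f_4$. A non-zero alternating expression would need total order at least $0+1+2+3$. So $s_5$ vanishes on the subquotients $\fw_n$ of $\Der(k[t])$, and its values on $L$ lie in $\fa$.

Suppose that elements $h_1,h_2,e,f$ of a Lie algebra satisfy
\begin{equation}\label{eq:borel}
[h_1,h_2]=0,\qquad[h_1,e]=e,\qquad[h_2,f]=f,\qquad[h_1,f]=[h_2,e]=0 .
\end{equation}
In $s_5(h_1;h_1,h_2,e,f)$, a non-zero term must apply $\ad(e)$ first, and $\ad(f)$ before $\ad(h_2)$. There are three such terms, and two of them cancel. Hence
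\begin{equation}\label{eq:value}
s_5(h_1;h_1,h_2,e,f)=\pm[e,f].
\end{equation}
With the matrix units $(E_{11},-E_{33},E_{12},E_{23})$ and $(E_{33},-E_{55},E_{34},E_{45})$ we find that $\pm E_{13}$ and $\pm E_{35}$ are values of $s_5$. They do not commute.
\end{proof}

Eisele and Raedschelders prove that $\HHH^1_{\rad}(A)$ is solvable when $p=2$ and $A$ is non-wild \cite[\S4]{ER}. We obtain a uniform bound.

\begin{cor}\label{cor:char2}
If $p=2$ and $A$ is non-wild, then $\HHH^1_{\rad}(A)$ has derived length at most four.
\end{cor}
\begin{proof}
In characteristic two, $\mathfrak{gl}_2$ and $\mathfrak{pgl}_2$ have derived length at most three. As noted in \cite[\S4]{ER}, $\fw_n$ has derived length at most two: we have $[f\partial_t,g\partial_t]=(fg)'\partial_t$, and second derivatives vanish. Now apply Theorem \ref{thm:main}.
\end{proof}

In characteristic zero the derived length is unbounded, but it can almost be read off from the Cartan matrix.

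\begin{cor}\label{cor:length}
Let $p=0$, let $A$ be non-wild, and put $h=\max_i\dim e_iAe_i$. Then the derived length of the solvable radical $\fr$ of $\HHH^1(A)$ differs from $\log_2h$ by a bounded amount.
\end{cor}
\begin{proof}
For $r\geq1$, the derived subalgebra of $t^rk[t]\partial_t$ is $t^{2r}k[t]\partial_t$. The upper bound therefore follows from Theorem \ref{thm:main}.

For the lower bound choose $R=e_iAe_i$ of dimension $h$. We may assume that $R$ is not short. Then $W(R)$ has a summand $\fw_n$ with $n\geq h/4$. By Lemmas \ref{lem:extend} and \ref{lem:morita}, all classes in $Z(R)\tau^{3c_0}d$ extend to $A$. The formulas for $\omega$ in \S\ref{sec:local} now show that the image of $\HHH^1(A)$ in $\fw_n$ contains the image of $t^rk[t]\partial_t$, for a bounded $r$. As $\fw_n$ is solvable and $\HHH^1(A)/\fr$ is perfect, $\fr$ has the same image.
\end{proof}

\subsection{Assorted examples}

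\begin{ex}\label{ex:borel}
The algebra $A=k[x,y]/(x^3,xy,y^2)$ is special biserial, and therefore non-wild. It is commutative, so $\HHH^1(A)=\Der(A)$. The radical preserving derivations
\[
h_1=x\partial_x+2y\partial_y,\qquad h_2=x\partial_x+y\partial_y,\qquad e=y\partial_x,\qquad f=x^2\partial_y
\]
satisfy \eqref{eq:borel}, and $[e,f]=-x^2\partial_x\neq0$. By \eqref{eq:value}, $s_5$ is not an identity of $\HHH^1_{\rad}(A)$. So, in any characteristic, this Lie algebra is not even a subquotient of a direct sum of algebras $\mathfrak{gl}_2$, $\mathfrak{pgl}_2$ and $\fw_n$. The ideal $\fa$ in Theorem \ref{thm:main} is thus necessary.
\end{ex}

\begin{ex}\label{ex:klein}
Let $p=2$ and let $A=k[x,y]/(x^2,y^2)$ be the group algebra of the Klein four group, which is tame. Then $\HHH^1_{\rad}(A)=\mathfrak{gl}_2\ltimes P$ with $P=\langle xy\partial_x,xy\partial_y\rangle$, and the identity matrix acts on $P$ as the identity. The derived series is
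\[
\mathfrak{gl}_2\ltimes P\ \supset\ \mathfrak{sl}_2\ltimes P\ \supset\ k\ltimes P\ \supset\ P\ \supset\ 0 .
\]
So the bound in Corollary \ref{cor:char2} is attained. The full Lie algebra $\HHH^1(A)$ is a Jacobson--Witt algebra and is not solvable (see \cite{RSS}). Hence Theorem \ref{thm:main} fails for $\HHH^1(A)$ in characteristic two.
\end{ex}

\begin{ex}\label{ex:cycle}
Let $Q$ be an oriented cycle on $n\geq2$ vertices with every arrow doubled, and let $A$ be the quotient of $kQ$ by all paths of length two. The separated quiver consists of $n$ Kronecker quivers, so $A$ is tame. We have $Z(A)=k$ and
\[
\dim\HHH^1(A)=4n-(n-1)=3n+1 .
\]
The error term in Theorem \ref{thm:centre}(1) therefore cannot be smaller than linear in $|Q_0|$.
\end{ex}

\end{document}
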